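# Pure spinors, Bring's curve, and the modules and discriminants of umbral moonshine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit vertex superalgebra in characteristic 3 with an action of $2.M_{12}$ that realises umbral moonshine at lambency 3. All 26 McKay–Thompson series are supertraces on its lift to characteristic 0. We realise lambency 5 over $\mathbb C$, for the full umbral group. We then prove the two discriminant conjectures of Cheng, Duncan and Harvey at lambencies 3, 4, 5, 7 and 13.

## 1. Introduction

For $\ell=2,3,4,5,7,13$ let $G=G^{(\ell)}$ be, respectively,
$$M_{24},\quad 2.M_{12},\quad 2.AGL_3(2),\quad GL_2(5)/2,\quad SL_2(3),\quad \mathbb Z/4 .$$
Cheng, Duncan and Harvey [CDH] attach to each $g\in G$ a mock modular form $H_g=(H_{g,r})_{0<r<\ell}$. We use their names for classes and characters. Gannon [G] and Duncan–Griffin–Ono [DGO] proved that there are $G$-modules $K_D$ with
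$$H_{g,r}=-2\delta_{r,1}q^{-1/4\ell}+\sum_{D>0,\ -D\equiv r^2\ (4\ell)}\operatorname{tr}(g|K_D)\,q^{D/4\ell}.$$
Those proofs verify congruences and inequalities. They leave two problems.

**The module problem** asks for an explicit algebraic structure with these traces. Duncan and O'Desky [DO] solved it for $\ell=7,13$, and for proper subgroups when $\ell=4,5$. Among the other Niemeier cases there are solutions for $E_8^3$ [DH], $D_4^6$ [ACH] and four further root systems of type $D$ [CD]. Beneish [Be] treats certain proper subgroups of $M_{24}$. I know of no earlier construction, in any characteristic, that realises umbral moonshine for either of the sporadic groups $M_{24}$ and $2.M_{12}$.

**The discriminant conjectures** [CDH, Conjectures 5.11 and 5.12] relate the exponent $D$ to the character fields of the constituents of $K_D$. Creutzig, Höhn and Miezaki [CHM] treated $\ell=2$, using [G] and machine-checked congruences. I know of no proof for the other lambencies. For the analogous property in penumbral moonshine, Duncan, Harvey and Rayhaun [DHR] ask for a constructive proof that uses the arithmetic of the quadratic fields.

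### Results

Let $\Pi$ denote parity reversal. Say that an automorphism $g$ of a bigraded superspace $M=\bigoplus M_{n,k}$ *realises* $H_g$ if, for $0<r<\ell$,
$$H_{g,r}=\sum_n \operatorname{str}\big(g\,\big|\,M_{n+\ell-r,\;1+r-2\ell}\oplus \Pi M_{n,\;1-r}\big)\,q^{\,n-r^2/4\ell}. \tag{1}$$

Let $\mathcal O$ be the ring of Witt vectors of $\overline{\mathbb F}_3$. In §2 we define a vertex superalgebra
$$V=L(E_6)\otimes\beta\gamma(\mathbf{16})\otimes bc(\mathbf{10})\otimes \mathrm{SF}$$
over $\mathcal O$, and a bigraded $V$-module $M$.

**Theorem A** ($\ell=3$).

1. The group $2.M_{12}$ acts faithfully and compatibly on $V/3V$ and $M/3M$. Equation (1) holds, with Brauer characters, for every $g$ of order prime to 3.
2. Every $g\in 2.M_{12}$, of any order, lifts to an explicit automorphism of $(V,M)$ of the same order that realises $H_g$.

**Theorem B** ($\ell=5$). The full group $GL_2(5)/2$ acts on an explicit free-field vertex superalgebra over $\mathbb C$, and every $g$ realises $H_g$.

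**Theorem C.** Conjectures 5.11 and 5.12 of [CDH] hold for $\ell=3,4,5,7,13$. Precisely, let $n$ range over $\{5,8,11,20\}$, $\{3,7\}$, $\{4\}$, $\{3\}$, $\{4\}$ respectively.

- If $D=n\lambda^2$ with $\lambda\in\mathbb Z$, then $K_D$ contains, with odd multiplicity, a dual pair of irreducible representations with character field $\mathbb Q(\sqrt{-n})$.
- For all other $D$, the module $K_D$ is a direct sum of two isomorphic modules.

The two summands in (1) have complex conjugate supertraces. We prove that their difference comes from the theta series of a binary quadratic form. This is the source of the imaginary quadratic fields in Theorem C.

**What is not proved.** I do not construct the $M_{24}$-module, or a module for the full group at $\ell=4$. In Theorem A the lifts do not form an action of $2.M_{12}$ on $V$, since $M_{12}$ has no nontrivial 10-dimensional representation in characteristic 0. As in [DO], the realisations use supertraces.

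**Origin of the construction** (not used in the proofs). The glue code of $A_{\ell-1}^{d}$ is self-dual, so it defines $d$ self-associated points (see [EP]). The Hilbert series of their cone is, up to normalisation, the $q^0$-term of the umbral meromorphic Jacobi form. For the ternary Golay code this is the Hilbert series of a linear section of Mukai's spinor variety [Mu]. That suggests the pure spinor $\beta\gamma$ system, whose $E_6$ structure was found by Eager, Lockhart and Sharpe [ELS]. For $\ell=5$ it is the Hilbert series of a hyperplane section of Bring's curve. Reduction modulo a prime follows the spirit of modular moonshine [BR].

## 2. The constructions

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $t=e(z)$, $(q)=\prod_{n\ge1}(1-q^n)$ and
$$E(X)=(1-X)\prod_{n\ge1}(1-Xq^n)(1-X^{-1}q^n).$$
We denote the central involution of $G$ by $-1$.

Let $\beta\gamma(W,k)$ and $bc(W,k)$ be the even and odd free-field vertex superalgebras generated by $W$ in bidegree $(0,k)$ and $W^*$ in bidegree $(1,-k)$. We call the first grading the *level* and the second the *degree*. Let SF be a pair of symplectic fermions, of bidegree $(1,0)$.

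Put $Z_g=\sum\operatorname{str}(g|M_{n,k})q^nt^k$. An eigenvalue $\lambda$ on $W$ contributes $E(\lambda t^k)^{-1}$ for $\beta\gamma$ and $E(\lambda t^k)$ for $bc$. The factor SF contributes $(q)^2$. All our supertraces have the form
$$Z_g=(q)^2\,\mathcal N_g\prod_i E\big(t^{k_i}e(\xi_i)\big)^{s_i},\qquad s_i=\pm1, \tag{2}$$
with $\mathcal N_g=1$ unless $\ell=3$. They converge for $|q|<|t|<1$ and satisfy $Z_{-g}(t)=Z_g(-t)$.

### 2.1 Free-field cases

Here $M=V$ is the tensor product of SF with the following algebra.

**$\ell=5$.** The projection to $PGL_2(5)\cong S_5$ and the determinant identify $G$ with
$$\{(\sigma,\varepsilon)\in S_5\times\mu_4:\ \varepsilon^2=\operatorname{sgn}\sigma\}.$$
Let $W$ be the 4-dimensional standard representation of $S_5$. Take
$$\beta\gamma(\varepsilon W,1)\otimes bc(\varepsilon,1)\otimes bc(\varepsilon^2,2)\otimes bc(\varepsilon^3,3).$$

The next three cases are needed only for Theorem C. They are variants of the constructions in [DO].

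**$\ell=7$.** Take $\beta\gamma(\chi_6,1)\otimes bc(\det\chi_6,4)$.

**$\ell=13$.** With $\varepsilon\in G=\mu_4$, take $\beta\gamma(\varepsilon,1)\otimes\beta\gamma(\varepsilon,3)\otimes bc(\varepsilon^2,6)$.

**$\ell=4$.** Take $\beta\gamma(\mathbb C^4,1)\otimes bc(\mathbb C^3,2)$. We let only the subgroups $\langle 6B,-1\rangle$ and $\langle 7A,-1\rangle$ act. The first generator has eigenvalues $1,e(\xi_1),e(\xi_2),e(\xi_3)$ on $\mathbb C^4$ and $e(2\xi_i)$ on $\mathbb C^3$. Here $\xi=(3,2,1)/6$ for $6B$ and $\xi=(1,2,4)/7$ for $7A$. The element $-1$ acts by $(-1)^{\text{degree}}$. On these subgroups $Z_g$ depends only on the $G$-class of $g$.

### 2.2 Lambency 3

Let $M_{12}$ act on 12 points with character $1+\chi_3$. In $\overline{\mathbb F}_3^{12}$ the all-one vector $\mathbf 1$ is isotropic, so $\overline U=\mathbf 1^\perp/\mathbf 1$ is a nondegenerate quadratic space of dimension 10. An involution of cycle shape $2^6$ has a 6-dimensional $(-1)$-eigenspace, so its lifts to the spin group have order 4. The preimage of $M_{12}$ is therefore nonsplit, which gives
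$$G=2.M_{12}\subset \mathrm{Spin}_{10}(\overline{\mathbb F}_3).$$

Let $U$ and $S$ be the vector and half-spin modules of $\mathrm{Spin}_{10}$ over $\mathcal O$. The weights of $S$ are $(\pm\frac12)^5$ with an even number of minus signs. A torus element with logarithm $\mathbf a\in\mathbb R^5/D_5$ has trace
$$\tfrac12\Big(\prod 2\cos\pi a_i+\prod 2i\sin\pi a_i\Big) \tag{3}$$
on $S$. On the class $8C$ this is $\pm2\sqrt{-2}$. Let $F$ be an $\mathcal OG$-lattice affording whichever of the 10-dimensional characters $\chi_{16},\chi_{17}$ has half that value on $8C$.

Write vectors of $E_6^*$ as $(w,Q)$, of norm $w^2+Q^2/12$. Here $Q\in\mathbb Z$, and $w\in D_5^*$ has class $Q \bmod 4$, where the weights of $S$ have class 1. The root lattice is given by $3\mid Q$.

Let $L(E_6)$ be the level one vertex algebra. Let $L^+$ and $L^-$ be its modules with $Q\equiv2$ and $Q\equiv1 \pmod 3$. We use their Kostant–Garland integral forms [Mc, §3], on which the Chevalley group, and hence $\mathrm{Spin}_{10}$, acts. Grade $L^\pm$ by level $L_0-\frac23$ and degree $Q+4$. Put
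$$A=\beta\gamma(S,1)\otimes bc(F,1)\otimes\mathrm{SF},\qquad V=L(E_6)\otimes A,\qquad M=(L^+\oplus\Pi L^-)\otimes A.$$

The group
$$\mathcal G=\{(s,g)\in \mathrm{Spin}_{10}(\mathcal O)\times G:\ s\equiv g \bmod 3\}$$
acts on $V$ and $M$, through $g$ on $F$ and through $s$ on the other factors. The kernel of $\mathcal G\to G$ acts trivially modulo 3. So $G$ acts faithfully on $V/3V$ and $M/3M$.

**Lifts.** Every subgroup of order prime to 3 lifts to $\mathcal G$, and traces on the lift are Brauer characters. Two more subgroups lift.

- *The group $E_A=\langle 6C,-1\rangle$.* It fixes one of the 12 points. So $\overline U$ is the reduction of the lattice $A_{10}\otimes\mathcal O$ on the other 11 points, which is unimodular.
- *The group $E_B$ generated by a $3B$-element and a Sylow 2-subgroup of its centraliser.* Its image $C_3\times C_2^2$ acts regularly on the 12 points. So $\overline U$ is the reduction of the unimodular lattice $\mathcal O\oplus\bigoplus_\nu \mathcal O[C_3]\otimes\nu$, where $\nu$ runs over the three nontrivial characters of $C_2^2$.

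In each case take the preimage in $\mathrm{Spin}_{10}(\mathcal O)$. Every class of order divisible by 3 meets $E_A$ or $E_B$. From now on $Z_g$ refers to these lifts.

The cycle shapes give $\mathbf a$, and (3) and the character table give $C=S-F$. In every case $C$ has six eigenvalues $e(\xi_i)$, counted with multiplicity. The result is Table 1, which covers all classes other than $\pm1$, up to $g\mapsto -g$ and $g\mapsto g^{-1}$. The last three columns are explained in §§3–4.

**Table 1.**

| $g$ | $\mathbf a$ | $\xi$ | $\alpha_0,\dots,\alpha_3$ | $\rho_0,\dots,\rho_5$ | $\kappa$ |
|---|---|---|---|---|---|
| 2B | (0,0,0,1,1)/2 | (0,0,0,0,1,1)/2 | (6,9,6,9)/2 | (3,2,5,6,5,2) | 0 |
| 3A | (0,0,1,1,−2)/3 | (1,1,1,2,2,2)/3 | (8,7,4,7)/2 | (4,5,4,1,4,5) | 0 |
| 3B | (0,0,1,1,−2)/3 | (0,0,1,1,2,2)/3 | (8,7,4,7)/2 | (8,11,8,11,8,11)/3 | 1/9 |
| 4A | (0,0,1,1,1)/2 | (1,1,1,3,3,3)/4 | (9,6,9,6)/2 | (9,17,17,9,17,17)/4 | 3/16 |
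| 4B | (0,0,2,1,1)/4 | (0,0,1,2,2,3)/4 | (9,15,9,15)/4 | (15,11,11,15,11,11)/4 | 1/8 |
| 4C | (0,2,2,1,1)/4 | (0,0,1,2,2,3)/4 | (15,9,15,9)/4 | (15,11,11,15,11,11)/4 | 0 |
| 5A | (0,1,1,2,2)/5 | (0,0,1,2,3,4)/5 | (24,27,36,27)/10 | (12,13,16,21,16,13)/5 | 0 |
| 6C | (0,3,2,2,1)/6 | (1,2,2,4,4,5)/6 | (6,5,6,5)/2 | (3,4,3,2,3,4) | 0 |
| 8AB | (0,4,2,1,3)/8 | (0,1,2,3,4,6)/8 | all 45/16 | (51,35,35,51,59,59)/16 | 3/32 |
| 8CD | (4,2,2,1,3)/8 | (0,1,2,3,4,6)/8 | (51,51,51,27)/16 | (51,35,35,51,59,59)/16 | 0 |
| 11AB | (1,2,3,4,6)/11 | (0,1,3,4,5,9)/11 | (72,69,60,45)/22 | (36,19,28,39,40,43)/11 | 0 |
| 12A | (0,3,2,1,1)/6 | (1,3,5,7,9,11)/12 | (5,6,5,6)/2 | all 35/12 | 7/144 |
| 20AB | (5,1,2,3,4)/10 | (1,3,5,7,9,15)/20 | (33,30,33,18)/10 | (69,37,37,69,85,85)/20 | 3/80 |

Thus (2) holds with six factors, all with $k_i=1$ and $s_i=-1$, and
$$\mathcal N_g=-(q)^{-6}\sum_{(w,Q)\in E_6^*}\Big(\frac Q3\Big)\,e(w\cdot\mathbf a)\,t^{Q+4}\,q^{w^2/2+Q^2/24-2/3}. \tag{4}$$

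## 3. A comparison principle

Since $H_{-g,r}=(-1)^{r+1}H_{g,r}$, it suffices to treat one of $\pm g$. Up to inversion, we take the identity and the following classes:

- for $\ell=3$, those of Table 1;
- for $\ell=4$, the classes $2B,3A,6B,7A$;
- for $\ell=5$, the classes $2C,3A,4A,4C,5A,12A$;
- for $\ell=7$, the classes $3A,4A$;
- for $\ell=13$, the class $4A$.

Let $N$ be the order of $g$. Call $g$ *nonsplit* if $-1\in\langle g\rangle$; then $4\mid N$. Put
$$\theta_r=\sum_{k\equiv r\ (2\ell)}q^{k^2/4\ell}t^{-k}.$$
Write $|\gamma$ for the Jacobi action of weight 1 and index $\ell$, and $(c,d)$ for the lower row of $\gamma$.

### 3.1 Known properties of $H_g$

Extend the completion $\widehat H_{g,r}$ to an odd function of $r \bmod 2\ell$. We use the following facts; see [CDH, §4.8], [DGO] and [CDH2].

**(U1)** The vector $\widehat H_g$ is harmonic of weight $\frac12$ with cuspidal shadow. The shadow is zero if $g$ is nonsplit.

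**(U2)** Let $n|h$ be the symbol of $g$. The only polar terms at infinity are $\mp2q^{-1/4\ell}$, for $r=\pm1$. There is no exponential growth at the other cusps of $\Gamma_0(n)$. Here $n=N/2$ for nonsplit $g$, and $n=N$ otherwise.

**(U3)** The function $\sum\widehat H_{g,r}\theta_r$ has multiplier $e(-cd\kappa)$ on $\Gamma_0(N)$, where
$$\kappa=-\frac{v^{(\ell)}\gcd(n,h)}{n^2h}\ \ \text{if $g$ is nonsplit},\qquad \kappa=-\frac{v^{(\ell)}}{nh}\ \ \text{otherwise},$$
and $v^{(\ell)}=5,3,7,1,7$ for $\ell=3,4,5,7,13$. Only $\kappa\bmod\frac1N$ matters.

### 3.2 Transformation and growth of $Z_g$

Let $\vartheta(z)=-q^{1/8}(q)\,t^{-1/2}E(t)$, and put $\psi_g=t^{-1}Z_g$. In each construction both $\lambda=\sum s_i\xi_i$ and $\sum s_ik_i\xi_i$ are integers. Choose real representatives with $\sum s_ik_i\xi_i=0$. Then
$$\psi_g=\pm(-1)^\lambda\,\eta^2\,\Xi\,\prod_i\big(\vartheta(k_iz+\xi_i)/\eta\big)^{s_i}.$$
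The first sign is independent of $g$. The factor $\Xi$ is the difference of the characters of $L^+$ and $L^-$ when $\ell=3$, and is 1 otherwise.

As a function of $(z,\mathbf a,\xi)$, this theta quotient is a meromorphic Jacobi form of weight 1. Its index is $\ell z^2+\mathfrak q$, where
$$\mathfrak q=\tfrac12\mathbf a^2+\tfrac12\sum s_i\xi_i^2,$$
with $\mathbf a=0$ if $\ell\neq3$. For $\ell=3$ we use that the odd part of the Weil representation of $E_6^*/E_6$ is one-dimensional. The character of $SL_2(\mathbb Z)$ is trivial, because the powers of $q$ are integral.

Thus $\psi_g|\gamma$ is obtained by replacing $(\mathbf a,\xi)$ by $(c\tau+d)(\mathbf a,\xi)$ and multiplying by $e(c(c\tau+d)\mathfrak q)$. If $N\mid c$, quasi-periodicity and the congruence $1+c+d\equiv cd \pmod 2$ give
$$\psi_g|\gamma=e(-cd\kappa_g)\,\psi_{g^d},\qquad \kappa_g=\mathfrak q-\lambda/2. \tag{5}$$

Define
$$\beta(x)=1-6\{x\}(1-\{x\})=6\operatorname{dist}(x,\tfrac12+\mathbb Z)^2-\tfrac12 .$$
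It satisfies $\sum_{j \bmod k}\beta(x+j/k)=\beta(kx)/k$. Define the 1-periodic *order function* $\omega_g$ by
$$12\,\omega_g(x)=1+\sum_i s_i\beta(k_ix+\xi_i)\qquad(\ell\ne3),$$
$$12\,\omega_g(x)=\min_{(w,Q),\ 3\nmid Q}\Big[6(w+\mathbf a)^2+\tfrac12(Q+12x)^2\Big]-2-\sum_i\beta(x+\xi_i)\qquad(\ell=3).$$
We have $\omega_1(0)=0$ and $\omega_{-g}(x)=\omega_g(x+\frac12)$. For $\ell\neq3$, expanding $\beta$ gives $\kappa_g\equiv\omega_g(0)\bmod \frac1N$.

Write $z=x\tau+y$ with $x,y$ real, and put $v=\operatorname{Im}\tau$. The product formula for $\vartheta$ and the series (4) give
$$\big|(\psi_g|\gamma)(\tau,z)\big|\,|q|^{\ell x^2}\ll|q|^{\omega_{g^c}(x)}. \tag{6}$$
This holds for every $\gamma\in SL_2(\mathbb Z)$ and $v\ge1$, at a fixed positive distance from the zeros of the denominator.

In §4 we verify the following for all our representatives.

**(P)** We have $\omega_h\ge0$ for every power $h\ne\pm1$ of $g$. If $g$ is nonsplit, then $\omega_g>0$. Finally, $\kappa_g\equiv\kappa \bmod \frac1N$.

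### 3.3 Completion

For $0<r<2\ell$ put
$$h_{g,r}=q^{-r^2/4\ell}\,[t^{1-r}]Z_g,\qquad\text{and}\qquad h_{g,0}=\tfrac12[t^1](Z_g-Z_{g^{-1}}).$$

**Proposition 1.** Assume (P). Then $h_g$ is the holomorphic part of a harmonic vector $\widehat h_g$ of weight $\frac12$ with cuspidal shadow, and:

1. $\sum\widehat h_{g,r}\theta_r$ obeys the transformation law (5);
2. $\widehat h_g$ has no exponential growth at cusps with $g^c\ne\pm1$;
3. for nonsplit $g$, $\widehat h_g=h_g$, and its pole order at a cusp with $g^c=-1$ is that of $h_{g^d}$ at infinity;
4. $h_{g,-r}=-h_{g^{-1},r}$.

*Proof.* The only possible poles of $\psi_g$ are the translates of the points $-\xi_i$ with $k_i=1$ and $s_i=-1$. For $\ell=13$ this uses the fact that $E(X^2)/E(X)$ has no poles.

Suppose such a pole has order $m\ge1$. Its leading Laurent coefficient is holomorphic on $\mathbb H$ and modular of weight $1-m$ on a subgroup of finite index. Under $\gamma$ the pole moves to $x=-c\xi_i$. There $\omega_{g^c}(x)\ge0$. This follows from (P) if $g^c\neq\pm1$, and from $\omega_1(0)=0$ otherwise.

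By (6) and Cauchy's formula, the Laurent coefficient is bounded at every cusp. Hence $m=1$ and the residue is constant. If $g$ is nonsplit, the residue tends to zero at the cusp 0, because $\omega_g>0$. In that case there are no poles.

Simple poles are integrable. As in [Z] and [DMZ, §8], we may therefore project $\psi_g$ orthogonally onto the theta functions:
$$\widehat h_{g,r}=\sqrt{4\ell v}\int_0^1\!\!\int_0^1\psi_g\,\overline{\theta_r}\,e^{-4\pi\ell vx^2}\,dx\,dy .$$
This projection commutes with the Jacobi action, which proves (1). Taking $\gamma=-I$ will give (4). The estimate (6), together with the maximum principle near the zeros of the denominator, proves (2).

Unfolding gives
$$\widehat h_{g,r}=\sqrt{4\ell v}\int_{\mathbb R}h^{[x]}_r\,e^{-4\pi\ell v(x-r/2\ell)^2}dx,\qquad h_r^{[x]}=q^{-r^2/4\ell}\int_0^1\psi_g\,t^r\,dy .$$
The function $h_r^{[x]}$ is a step function of $x$. Its value at $x=r/2\ell$ is $h_{g,r}$, where for $r=0$ we take the mean of the two one-sided values. Since the residues are constant, it jumps by a constant times $q^{-\ell\mu^2}$ at a pole with $x=r/2\ell+\mu$.

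So $\widehat h_{g,r}-h_{g,r}$ is a series in the functions $\operatorname{erfc}(2|\mu|\sqrt{\pi\ell v})\,q^{-\ell\mu^2}$ with $\mu\ne0$, with bounded coefficients. The same holds at every cusp. Thus $\widehat h_g$ is harmonic with cuspidal shadow and holomorphic part $h_g$.

Finally, if $g^c=-1$, then $\psi_g|\gamma$ is a constant times the Jacobi translate of $\psi_{g^d}$ by $\tau/2$. This translation permutes the theta coefficients, which proves (3). ∎

Put
$$B_g=\frac{[SL_2(\mathbb Z):\Gamma_0(N)]}{24}+\begin{cases}1/4\ell&\text{if $g$ is nonsplit},\\0&\text{otherwise.}\end{cases}$$

**Lemma 2.** Let $f$ be a harmonic vector of weight $\frac12$ on $\Gamma_0(N)$, with a unitary multiplier of finite image and cuspidal shadow. Assume:

- $f$ has no exponential growth at cusps with $g^c\neq\pm1$;
- if $g$ is nonsplit, $f$ is holomorphic and is $O(q^{-1/4\ell})$ at the cusp with $g^c=-1$;
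- the holomorphic part of $f$ has no exponent $\le B_g$ at infinity.

Then $f=0$.

*Proof.* If $g$ is split, then $f$ has no principal part at any cusp. Its shadow vanishes by the Bruinier–Funke pairing [BF, Proposition 3.5]. So $f$ is holomorphic in both cases.

If $f\ne0$, apply the valence formula to a nonzero component on a subgroup of finite index. It shows that the sum over the cusps of $\Gamma_0(N)$ of the width times the lowest exponent of $f$ is at most $[SL_2(\mathbb Z):\Gamma_0(N)]/24$. For nonsplit $g$ there is just one cusp with $g^c=-1$, and it has width 1. Our hypotheses contradict this bound. ∎

## 4. Verification of (P)

### Lambency 3

Let $\alpha_Q$ be the minimum of $6(w+\mathbf a)^2$ over $w\in D_5^*$ of class $Q \bmod 4$. Let $\rho_j$ be the minimum of $6\sum\xi_i^2-j^2$ over real representatives of the $\xi_i$ with sum $j$; it has period 6 in $j$. These numbers are in Table 1. We have $\kappa_g\equiv(\alpha_0-\rho_0)/12$. This gives the last column, which agrees with (U3).

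Since $\beta(u)\le6(u-\frac12)^2-\frac12$ for all real $u$, every integer $j$ gives
$$\sum_i\beta(x+\xi_i)\le\rho_j-3+\tfrac14(12x+2j-6)^2 .$$
Minimising over $x$, we obtain
$$12\,\omega_g\ \ge\ \min_{Q=\pm1,\pm2,\pm4,\pm5}\ \max_j\Big[\alpha_Q+1-\rho_j-\tfrac12(Q+6-2j)^2\Big].$$
Taking $j$ nearest to $3+Q/2$, it suffices to check
$$\alpha_0+1\ge\rho_1,\ \rho_5,\qquad\qquad \alpha_2+1\ge\rho_2,\ \rho_4,$$
$$\alpha_3+\tfrac12\ge\min(\rho_0,\rho_1),\ \min(\rho_2,\rho_3),\qquad \alpha_1+\tfrac12\ge\min(\rho_3,\rho_4),\ \min(\rho_5,\rho_0).$$

These hold in every row, except for the inequality for $\alpha_2$ in rows $2B$ and $3A$. For $2B$ take $j=1,5$ when $Q=-2,2$. For $3A$ take $j=3$. In both cases the bracket is 0. All the inequalities are strict in the nonsplit rows $4A$, $12A$ and $20AB$.

### Lambency 5

Up to the shift of $x$ by the logarithm of $\varepsilon$,
$$12\,\omega=1+2\beta(x)+\beta(2x)+\beta(3x)-\sum_{\text{cycles of }\sigma}\beta(kx)/k,$$
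where $k$ is the cycle length. This is even in $x$. On $[0,\frac12]$ it is as follows.

| $\sigma$ | $12\,\omega$ |
|---|---|
| $(2)$ | $1+\beta(x+\frac12)+\beta(3x)$ |
| $(2,2)$ | $1+\beta(x)+\beta(3x)$ |
| $(3)$ | $1+\beta(2x)+\frac23\beta(3x)$ |
| $(4)$ | $60(x-\frac14)^2$; $\ 60(x-\frac14)(x-\frac1{20})$; $\ 60(x-\frac9{20})^2+\frac35$; breaks at $\frac14,\frac13$ |
| $(5)$ | $60(x-\frac15)(x-\frac25)$; $\ 60(x-\frac15)^2$; $\ 60(x-\frac25)(x-\frac35)$; $\ 60(x-\frac25)^2$; breaks at $\frac15,\frac13,\frac25$ |
| $(3,2)$ | $60(x-\frac14)^2+\frac5{12}$; $\ 60(x-\frac9{20})^2+\frac1{60}$; break at $\frac13$ |

Since $\beta\ge-\frac12$, all these are nonnegative. The nonsplit types $(2)$ and $(3,2)$ are strictly positive. For $2C,3A,4A,4C,5A,12A$ we get $\kappa_g\equiv0,\frac29,\frac1{16},0,0,\frac5{144}$, as in (U3).

### Lambencies 4, 7 and 13

Write $(r,n)$ for the polynomial $\ell x^2-rx+n$. The successive pieces of $\omega_g$ on $[0,1]$ are:

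- $\ell=4$, $3A$: $(0,0),(2,\frac13),(3,\frac23),(5,\frac53),(6,\frac73),(8,4)$.
- $\ell=4$, $6B$: $(0,\frac1{12}),(2,\frac5{12}),(4,\frac{13}{12}),(5,\frac{19}{12}),(6,\frac94),(7,\frac{37}{12})$.
- $\ell=4$, $7A$: $(0,0),(2,\frac37),(4,\frac87),(5,\frac{11}7),(6,\frac{16}7),(7,\frac{22}7),(9,5)$.
- $\ell=7$, $3A$: $(0,0),(4,\frac23),(8,\frac73),(11,\frac{13}3),(15,8)$.

Every piece has $4\ell n\ge r^2$, except $(9,5)$ and $(15,8)$. Those two equal $(x-1)(\ell x-\ell-1)$, which is nonnegative for $x\le1$.

For $\ell=4$ and $2B$ we have $12\omega=1+2\beta(2x)\ge0$, and $\kappa_g\equiv\frac14$.

For $\ell=7$ and $4A$ we have $12\omega=1+\beta(4x)-\frac12\beta(2x+\frac12)>0$, and $\kappa_g\equiv\frac3{16}$.

For $\ell=13$ and $\varepsilon=i$, put $u=\operatorname{dist}(x+\frac14,\mathbb Z)$. If $u\le\frac16$, then $12\omega=156u^2-30u+\frac32>0$. If $u\ge\frac16$, then $\beta(u)\le\frac16$, and the inequality $\beta(2w)-\beta(w)\ge-\frac12$ gives $\omega>0$. Here $\kappa_g\equiv\frac1{16}$.

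In each case $\omega_g(0)$ agrees with (U3). This proves (P).

## 5. Proof of Theorems A and B

Write $Z_g=\sum Z^{(n)}q^n$, and use the name of a module for the trace of $g$ on it. From (2), when $\mathcal N_g=1$,
$$Z^{(1)}=-Z^{(0)}\Big(2+\sum_i s_i\big(t^{k_i}e(\xi_i)+t^{-k_i}e(-\xi_i)\big)\Big). \tag{7}$$
In all cases $Z^{(0)}=1+O(t)$.

**Proposition 3.** In all the constructions of §2, $H_g=-h_g-h_{g^{-1}}$.

*Proof.* If $d$ is prime to $N$, then $g^d$ is conjugate to $g^{\pm1}$, by the character tables. So (P), Proposition 1 and (U1)–(U3) allow us to apply Lemma 2 to
$$\widehat H_g+\widehat h_g+\widehat h_{g^{-1}},$$
once the coefficients with exponent at most $B_g$ are shown to vanish. That comparison also supplies the pole bound needed in the nonsplit case. The vector is odd in $r$, so only $0<r<\ell$ matters. The terms of level 0 agree.

**$\ell=3$.** From (4),
$$\mathcal N_g=(1-Ut^2+\bar St^3-St^5+Ut^6-t^8)+q\big(-\bar St^{-1}+\Lambda^2U+1+O(t^2)\big)+O(q^2).$$
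Consequently $Z^{(0)}=1+Ct+(\mathrm{Sym}^2C-U)t^2+\cdots$ and
$$-Z^{(1)}=\bar F\,t^{-1}+(\bar FC+1-\Lambda^2U)+(\bar F\,\mathrm{Sym}^2C+\bar CU-C\Lambda^2U)\,t+O(t^2). \tag{8}$$
The constant term of (8) is $60+1-45=16$ at the identity. On the rows of Table 1 it is
$$0,\ -2,\ 1,\ 4,\ 0,\ 0,\ 1,\ 0,\ 0,\ 0,\ \tfrac{-1-\sqrt{-11}}2,\ 1,\ -1 .$$
These are the values of $\chi_4$ or $\chi_5$. So the level one coefficients of $-h_g-h_{g^{-1}}$ are $\chi_4+\chi_5$ and $\chi_{16}+\chi_{17}$, as for $H_g$ [CDH, Appendix D]. The next exponent is $\frac{20}{12}$, while $B_g\le\frac{19}{12}$.

**$\ell=5$.** Put $T=\varepsilon t$ and $Z^{(0)}=\sum z_kT^k$. The vectors $(z_1,z_2,z_3,z_4)$ are:

| $1$ | $(2)$ | $(2,2)$ | $(3)$ | $(4)$ | $(5)$ | $(3,2)$ |
|---|---|---|---|---|---|---|
| (3,5,6,6) | (1,1,0,0) | (−1,1,−2,2) | (0,−1,0,0) | (−1,−1,0,2) | (−2,0,1,1) | (−2,1,0,0) |

Here $z_1=W-1$ and $z_2=\chi_5$. Equation (7) gives
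$$-Z^{(1)}=T^{-3}+W\,T^{-2}+\chi_5\,T^{-1}+W+O(T^2). \tag{9}$$
For $r=1,2,3,4$ this yields $2\chi_3$, $\chi_{12}+\chi_{13}$, $2\chi_4$ and $\chi_8+\chi_9$, as for $H_g$. The next exponent is $\frac{24}{20}$, while $B_g\le\frac{21}{20}$.

**$\ell=4,7$.** Let $P$ be the trace on the generators of the $bc$ factor of positive degree $k$, so $k=2$ or $4$. Then $Z^{(1)}=-\bar Pt^{-k}+\cdots$. We have $B_g\le\frac12$ and $B_g\le\frac27$ respectively. The only positive exponents in range are $\frac7{16}$ and $\frac3{28}$. The coefficient there is $P+\bar P=\chi_2+\chi_3$, as for $H_g$.

**$\ell=13$.** Put $X=\varepsilon t^3$. The quintuple product identity gives
$$Z_g=\frac{(q)}{E(\varepsilon t)}\Big(1+X-q(X^{-2}+X^3)-q^2(X^{-3}+X^4)+O(q^5)\Big). \tag{10}$$
Here $B_g\le\frac{14}{52}$. The positive exponents in range are $\frac3{52},\frac4{52},\frac{12}{52}$. The coefficients of $-h_g$ there are $\varepsilon^{-2},\varepsilon^{-3},0$, and there is no polar term above level 0. This agrees with $H_g$. ∎

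By Proposition 1(4), $H_{g,r}=h_{g,2\ell-r}-h_{g,r}$. This is equation (1), so Theorems A and B follow. ∎

## 6. The imaginary parts are theta series

To a positive definite binary form $[\ell,r_0,n_0]$ of discriminant $-\Delta$ and a rational number $u$, attach
$$\Theta=\sum_{j,b\in\mathbb Z}\cos(2\pi ub)\,q^{\ell j^2+r_0jb+n_0b^2}\,t^{-2\ell j-r_0b}=\sum_r\Theta_r\theta_r,$$
so that
$$\Theta_r=\sum_{r_0b\equiv r\ (2\ell)}\cos(2\pi ub)\,q^{\Delta b^2/4\ell}.$$
Put $c_g=[q^0t^1](Z_g-Z_{g^{-1}})$. Table 2 lists all non-real classes, up to $g\mapsto-g$ and inversion.

**Table 2.**

| $\ell$ | $g$ | form | $\Delta$ | $u$ | $c_g$ |
|---|---|---|---|---|---|
| 3 | 8AB | [3,2,1] | 8 | 1/2 | $2\sqrt{-2}$ |
| 3 | 8CD | [3,2,1] | 8 | 0 | $2\sqrt{-2}$ |
| 3 | 11AB | [3,1,1] | 11 | 0 | $\sqrt{-11}$ |
| 3 | 20AB | [3,2,2] | 20 | 1/2 | $2\sqrt{-5}$ |
| 4 | 6BC | [4,2,1] | 12 | 1/2 | $2\sqrt{-3}$ |
| 4 | 7AB | [4,3,1] | 7 | 0 | $\sqrt{-7}$ |
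| 5 | 4AB | [5,4,1] | 4 | 1/2 | $2i$ |
| 5 | 4CD | [5,4,1] | 4 | 0 | $-2i$ |
| 5 | 12AB | [5,4,1] | 4 | 1/6 | $-4i$ |
| 7 | 3AB | [7,5,1] | 3 | 0 | $\sqrt{-3}$ |
| 13 | 4AB | [13,10,2] | 4 | 1/2 | $2i$ |

**Proposition 4.** In each row, $h_{g,r}-h_{g^{-1},r}=c_g\Theta_r$.

*Proof.* In each row $g^d$ is conjugate to $g$ or $g^{-1}$ according to the sign of $\left(\frac{-\Delta}{d}\right)$. By (5), $\psi_g-\psi_{g^{-1}}$ has multiplier $\left(\frac{-\Delta}d\right)e(-cd\kappa_g)$.

The function $\Theta$ is the mean of the translates of the binary theta series by $\pm\frac u\Delta(-r_0,2\ell)$. These are $N$-torsion points orthogonal to the $z$-direction, and $\Delta\mid N$. The computation that gave (5) shows that $\Theta$ has multiplier $\left(\frac{-\Delta}d\right)e(-cd\,\ell u^2/\Delta)$ on $\Gamma_0(N)$. In each row $\ell u^2/\Delta\equiv\kappa_g \bmod \frac1N$. The components $\Theta_r$ are bounded at every cusp.

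For $6BC$ we use $N=12$ and $B_g=1$ in this argument. This is allowed, because $h_g-h_{g^{-1}}$ has no principal part at any cusp of $\Gamma_0(6)$.

By Lemma 2 it remains to compare the coefficients of $q^{n-r^2/4\ell}$ with $0\le r\le\ell$ and exponent at most $B_g$. At level 0 they agree by the definition of $c_g$. When $r_0$ is even, $g^{-1}$ is conjugate to $-g$, so both sides vanish for odd $r$. The remaining comparisons are these.

- **$\ell=3$, classes $8AB$, $8CD$, $11AB$.** Only $(n,r)=(1,3)$ is in range. Both sides vanish.
- **$\ell=3$, class $20AB$.** We need $(1,0)$ and $(1,2)$. The form does not represent 1. Both coefficients in (8) vanish, since $F=0$, $U=-2$, $\Lambda^2U=2$ and $\bar C=-C$.
- **$\ell=4$, class $7AB$.** Only $(1,4)$ is in range. Both sides vanish.
- **$\ell=4$, class $6BC$.** Here $Z^{(0)}=1+\sqrt{-3}\,t-t^2$ and $P=0$. So $Z^{(1)}=-\sqrt{-3}\,t^{-1}+1+O(t^2)$ and $Z^{(2)}=O(t^{-2})$. This matches $\Theta$ at $(1,0),(1,2),(1,4),(2,4)$.
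- **$\ell=5$.** Take $\varepsilon=i$, so $c_g=2iz_1$. By (9), the coefficients at $(1,4),(1,2),(1,0)$ are $-2i,\ 2iz_2,\ 0$. These equal $c_g\cos2\pi u,\ c_g\cos4\pi u,\ 0$.
- **$\ell=7$.** Both sides have $\sqrt{-3}$ at $(1,5)$, and vanish at the other positions in range.
- **$\ell=13$.** By (10), both sides have $-2i$ at $(2,10)$, and vanish at the other positions in range. ∎

## 7. Proof of Theorem C

Let $D>0$, and let $r$ be the unique integer with $0<r<\ell$ and $-D\equiv r^2 \pmod{4\ell}$. Let $k_D(g)$ be the coefficient of $q^{D/4\ell}$ in $-h_{g,r}$. For $\ell=4$ and $g$ of 2-power order, put $k_D(g)=\frac12\operatorname{tr}(g|K_D)$. This agrees with the first definition where both apply. By Proposition 3,
$$K_D=k_D+\overline{k_D}.$$

**Lemma 5.** The class function $k_D$ is a virtual character of $G$.

*Proof.* For $\ell=5,7,13$ this holds by construction. For $\ell=3,4$ we use Brauer's characterisation of characters, so it suffices to restrict to an elementary subgroup $E$.

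**$\ell=3$.** The restriction is a virtual character whenever $E$ lifts as in §2.2. This covers the case $3\nmid|E|$.

The centralisers of $3A$ and $3B$ have orders 108 and 72. So if the Sylow 3-subgroup of $E$ has order 3, then $E$ is conjugate into $E_A$ or $E_B$.

If it has order at least 9, then $E\subset E_3\times\{\pm1\}$ with $E_3$ a 3-group. Indeed, no noncentral 2-element has a centraliser of order divisible by 9. On $E_3$ the function $k_D=K_D/2$ takes integer values. Its multiplicities therefore lie in $\mathbb Z[\frac12]\cap\mathbb Z[\frac13]=\mathbb Z$. The element $-1$ acts by a scalar.

**$\ell=4$.** An elementary subgroup that is not a 2-group is conjugate into one of the two subgroups of §2.1. So we must show that all multiplicities of $K_D$ on a Sylow 2-subgroup $T$ are even.

*The case $r=2$.* The character of $K_D$ vanishes on $T\setminus\{\pm1\}$. It is therefore $\frac18\dim K_D$ times $\chi_{12}|_T$. We need $16\mid\dim K_D$, that is, $8\mid[t^{-1}]Z_1$, where $Z_1=(q)^2E(t^2)^3/E(t)^4$.

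Jacobi's duplication formula reads
$$E(-t)^4-E(t)^4=t\,E(-1)^3E(-t^2).$$
Let $\tilde E$ denote $E$ with $q$ replaced by $q^2$. The part of $Z_1$ that is odd in $t$ is then
$$4t\,(q)^2\prod_{n\ge1}(1+q^n)^6\cdot\frac{E(t^2)^3E(-t^2)}{\tilde E(t^2)^4}.$$
Modulo 2 the last fraction is $(E(t^2)/\tilde E(t^2))^4$, which is a series in $t^{\pm8}$. Hence $8\mid[t^{-1}]Z_1$.

*The case $r$ odd.* Put $H_g^*=(H_{g,1}-H_{g,3})(2\tau)$. By [CDH, §4.4], for $g\in T$,
$$\eta^3H^*_g=\frac{\bar\chi_g}{24}\,\eta^3H^{(2)}+F_g,\qquad F_g\in M_2(\Gamma_0(64)).$$
Here $\bar\chi$ is the permutation character of degree 8. For $\pm1,2B,2C,4C$, the forms $F_g$ are those of the $M_{24}$-classes $2A,4A,4B,8A$. With $\eta_k=\eta(k\tau)$, the forms for $4A,4B,8A$ are
$$-2\frac{\eta^4\eta_2^2}{\eta_4^2},\qquad -2\frac{\eta^4\eta_4^4}{\eta_2^2\eta_8^2},\qquad -2\frac{\eta^2\eta_2^3}{\eta_8}.$$
(In the formula for $4B$ in [CDH], the factor $\eta(\tau)^4$ is a misprint for $\eta(2\tau)^4$, as the coefficient tables there show.)

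We have $\eta^3H^{(2)}\equiv-2\pmod{48}$; see [DMZ] or [CHM, §2]. The weight 2 form $\Lambda_2$ of [CDH], of level 2, lies in $\frac1{12}+2\mathbb Z[[q]]$. Thus, for an irreducible character $\varphi$ of $T$,
$$\eta^3\langle H^*,\varphi\rangle\equiv\langle F,\varphi\rangle-\langle\bar\chi,\varphi\rangle\Lambda_2\pmod{2\mathbb Z[[q]]}.$$

The left side is integral by [DGO]. The right side lies in $M_2(\Gamma_0(64))$, whose Sturm bound [St] is 16. The decomposition tables in [CDH, Appendix D] cover $D\le159$, that is, the terms through $q^{20}$. All multiplicities there are even, apart from one copy of $\chi_2+\chi_3$ at $D=7$ and at $D=63$. Since $\chi_2=\chi_3$ on $T$, Sturm's theorem shows that $\langle H^*,\varphi\rangle$ is even. ∎

We now finish the proof. By Lemma 5,
$$k_D-\overline{k_D}=\sum m_\chi(\chi-\bar\chi),\qquad m_\chi\in\mathbb Z,$$
where the sum runs over pairs of non-real irreducible characters. Hence
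$$K_D=2\,\overline{k_D}+\sum m_\chi(\chi-\bar\chi). \tag{11}$$

The condition that $D=n\lambda^2$ for a listed $n$ is equivalent to $D=\Delta b^2$ for a $\Delta$ in Table 2 with $\mathbb Q(\sqrt{-\Delta})=\mathbb Q(\sqrt{-n})$. For $(\ell,n)=(3,5)$ and $(4,3)$, this holds because $-D$ is a square modulo $4\ell$, which forces $\lambda$ to be even.

Suppose $D$ is not of this form. By Proposition 4, $k_D$ is real. So $K_D=2k_D$, and $K_D$ is a direct sum of two isomorphic modules.

Suppose $D=\Delta b^2$. Choose a row of Table 2 with this $\Delta$ and $u\in\{0,\frac12\}$. Since $(r_0b)^2\equiv r^2\pmod{4\ell}$, exactly one of $\pm r_0b$ is congruent to $r$ modulo $2\ell$. Proposition 4 gives
$$k_D(g)-\overline{k_D(g)}=\pm c_g .$$
The character tables show that $\chi(g)-\bar\chi(g)\in c_g\mathbb Z$ for every irreducible $\chi$. So $m_\chi$ is odd for some $\chi$ with $\chi(g)\notin\mathbb R$. The character field of this $\chi$ is $\mathbb Q(\sqrt{-\Delta})$. By (11), both $\chi$ and $\bar\chi$ occur in $K_D$ with odd multiplicity. This proves Theorem C. ∎
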